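\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\def\FV{\mathrm{FV}}
\def\FTV{\mathrm{FTV}}
\def\lam#1#2{\lambda #1.\,{#2}}
\def\Lam#1#2{\Lambda #1.\,{#2}}
\def\all#1#2{\Pi #1.\,{#2}}
\def\pair#1#2{\langle #1,\,#2\rangle}
\def\bx#1{\lceil #1\rceil}
\def\tob{\to_{\Box}}
\def\rs{\rightsquigarrow}
\def\etatop{\eta_{top}}
\def\SPtop#1{SP_{top#1}}
\def\thy{\lambda\beta\eta\pi*}
\def\pthy{\lambda^2\beta\eta\pi*}
\def\tin{\mathrm{in}}
\def\tout{\mathrm{out}}

\title[The limit of termination with a terminal type]{The limit of termination for extensional lambda-calculi with surjective pairing and terminal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

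\begin{document}

\begin{abstract}
Curien and Di Cosmo gave a confluent rewriting system, stable under contexts, for the lambda-calculus with surjective pairing and terminal type. They left its strong normalization (SN) open, and Akama claimed SN for the system and for its polymorphic extension. We show that SN fails: a closed simply typed term rewrites to itself in two steps. No other choice of rules avoids this. A confluent terminating relation that is stable under contexts and generates the equational theory cannot contain the $\beta$-steps of both one terminal type and one non-terminal type. We then prove the matching positive result. If the $\beta$-steps whose redex has a terminal type are deleted, and nothing else is changed, the system becomes SN, remains confluent and keeps its normal forms, also in the presence of polymorphism. The proof simulates the system in an untyped calculus where a discarded argument may reappear, but only inside an inert box.
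\end{abstract}
\maketitle

\section{Introduction}

A type whose inhabitants are all equal occurs in several settings:
\begin{itemize}
\item the terminal object of a cartesian closed category~\cite{LS};
\item singleton types and proof-irrelevant types~\cite{ACP};
\item the empty record, in unification modulo the $\eta$-law for records~\cite{AP}.
\end{itemize}
The basic equational theory behind these is $\thy$, the extensional simply typed $\lambda$-calculus with surjective pairing and a terminal type $\top$. Its polymorphic extension is $\pthy$. The theory $\thy$ can be decided in the following ways, among others.
\begin{itemize}
\item Type-directed expansions~\cite{Mints,A93,DK,JG}. They are confluent (CR) and strongly normalizing (SN), but not stable under contexts.
\item Normalization by evaluation~\cite{CDS}, which does not use a rewriting relation.
\item Completion. Curien and Di Cosmo~\cite{CD} oriented the extensionality axioms as contractions and added rules to join the critical pairs. Their system is stable under contexts, CR and weakly normalizing, for $\thy$ and for $\pthy$.
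\end{itemize}
Curien and Di Cosmo left open whether their system is SN. The main theorem of Akama~\cite{A17,A18} asserts that it is, in both calculi. This would give one rewriting relation that is SN, CR, stable under contexts, and contains $\beta$-reduction.

We show that the assertion is false, and we determine what can be true in its place. A type is called \emph{terminal} if it belongs to the class $\mathit{Iso}(\top)$ of \cite{CD}, recalled below. Each of the following holds for $\thy$ and for $\pthy$.
\begin{enumerate}
\item The system of Curien and Di Cosmo is not SN (Theorem~\ref{thm:cycle}). For $\omega\equiv\lam{y^\top}{(\lam{x^\top}{y})\,y}$, the term $\omega\,(\omega\,*)$ rewrites to itself.
\item No relation that is SN, CR, stable under contexts and generates the theory contains $\beta$-reduction. It cannot even contain the $\beta$-steps of one terminal type together with those of one non-terminal type (Theorem~\ref{thm:nogo}).
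\item After deleting the $\beta$-steps whose redex has a terminal type, the system of Curien and Di Cosmo is SN and CR. It generates the same theory and has the same normal forms (Theorems~\ref{thm:sn} and~\ref{thm:main}).
\end{enumerate}
By (2), the $\beta$-steps of no terminal type can be restored in (3), however the other rules are redesigned (Corollary~\ref{cor:exact}).

Our loops come from a type that contains its own function space as a retract. This source of divergence is well known from negative recursive types~\cite{Mendler} and from Girard's operator $J$~\cite{Girard71,HM}. Abel and Coquand~\cite{AC} used it to refute normalization for an impredicative theory with proof-irrelevant equality. In our case the retraction is supplied by the extensionality rules, and simple types suffice.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the rewriting system, exhibits its cycles and defines the restricted system. Section~\ref{sec:nogo} proves (2). Section~\ref{sec:box} studies an untyped calculus with boxes, and Section~\ref{sec:sim} uses it to prove (3). The appendix compares the results with type-directed expansions.

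\section{Preliminary}\label{sec:prelim}

\subsection{The rewriting system of Curien and Di Cosmo}

The types and terms of $\pthy$ are
\begin{align*}
\varphi,\psi&::=\top\mid X\mid\varphi\to\psi\mid\varphi\times\psi\mid\all X\varphi,\\
t,u&::=*^\top\mid x^\varphi\mid\lam{x^\varphi}t\mid t\,u\mid\pair tu\mid\pi_1t\mid\pi_2t\mid\Lam Xt\mid t\,\varphi,
\end{align*}
with the usual typing rules. In particular, $\Lam Xt$ requires that $X$ is not free in the type of a free variable of $t$. The calculus $\thy$ is the fragment without $\Pi$, $\Lambda$ and type application. We write $\equiv$ for identity up to renaming of bound variables. Within a term, a variable name carries only one type. The sets of free term variables and free type variables of $t$ are $\FV(t)$ and $\FTV(t)$; the latter includes the type variables free in the types of the former.

\begin{definition}\rm
The \emph{terminal types} $\tau$ and their \emph{canonical terms} $*^\tau$ are generated from $\top$ and $*^\top$ as follows. If $\tau,\tau'$ are terminal, then so are $\varphi\to\tau$, $\tau\times\tau'$ and $\all X\tau$, and
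\[
*^{\varphi\to\tau}\equiv\lam{x^\varphi}{*^\tau},\qquad
*^{\tau\times\tau'}\equiv\pair{*^\tau}{*^{\tau'}},\qquad
*^{\all X\tau}\equiv\Lam X{*^\tau}.
\]
A term is \emph{terminal} if its type is.
\end{definition}

\begin{definition}\rm
The relation $\to$ is the closure under contexts of the following rule schemata, where $\tau$ is terminal and the two sides have the same type:
\begin{align*}
&(\beta)&(\lam xt)\,u&\to t[x:=u], &&(g)&u^\tau&\to *^\tau,\\
&(\pi_i)&\pi_i\pair{u_1}{u_2}&\to u_i, &&(\etatop)&\lam{x^\tau}{t\,*^\tau}&\to t,\\
&(\eta)&\lam x{t\,x}&\to t, &&(\SPtop1)&\pair{\pi_1u}{*^\tau}&\to u,\\
&(SP)&\pair{\pi_1u}{\pi_2u}&\to u, &&(\SPtop2)&\pair{*^\tau}{\pi_2u}&\to u,\\
&(\beta^2)&(\Lam Xt)\,\psi&\to t[X:=\psi], &&(\eta^2)&\Lam X{t\,X}&\to t.
\end{align*}
The side conditions are $u\not\equiv*^\tau$ in $(g)$, $x\notin\FV(t)$ in $(\eta)$ and $(\etatop)$, and $X\notin\FTV(t)$ in $(\eta^2)$.
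\end{definition}

The \emph{equality} $=$ of the theory is the congruence generated by $(\beta)$, $(\pi_i)$, $(\eta)$, $(SP)$, $(\beta^2)$, $(\eta^2)$ and $u^\top=*^\top$. A superscript $*$ on a relation denotes its reflexive transitive closure, and $+$ its transitive closure. The following properties are immediate from the definitions.
\begin{itemize}
\item[(T1)] The types $\varphi\to\psi$ and $\all X\psi$ are terminal iff $\psi$ is. The type $\varphi\times\psi$ is terminal iff both $\varphi$ and $\psi$ are.
\item[(T2)] If $\tau$ is terminal, so is $\tau[X:=\psi]$, and its canonical term is $*^\tau[X:=\psi]$.
\item[(T3)] A canonical term is normal and has no free term variable, and all its subterms are canonical.
\end{itemize}
An \emph{elimination context} is given by $E::=[\,]\mid E\,u\mid\pi_iE\mid E\,\psi$. By (T1) and (T2), if $t$ is terminal then so is $E[t]$.

We use two published results. The \emph{erasure} $|t|$ is the untyped term obtained from $t$ by deleting all types, type abstractions and type applications, and by reading $*^\top$ as a fixed free variable.

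\begin{fact}[\cite{CD}]\label{fact:cd}
In both calculi, $\to$ generates the equality and is confluent.
\end{fact}

\begin{fact}[\cite{Girard72}; see {\cite[Section~4.3]{Bar}}]\label{fact:girard}
For every term $t$, the erasure $|t|$ is SN for the untyped rules $(\beta),(\pi_1),(\pi_2)$.
\end{fact}

Fact~\ref{fact:girard} is SN of system F in Curry style. Pairs are covered by the usual encoding $\pair MN\mapsto\lam z{zMN}$, $\pi_iM\mapsto M(\lam{x_1x_2}{x_i})$, which preserves typability and turns a $(\pi_i)$-step into three $\beta$-steps.

\begin{lemma}\label{lem:weight}
Let $\|t\|$ be the number of occurrences of non-canonical subterms in $t$. Every step other than a $(\beta)$-step decreases $\|t\|$.
\end{lemma}
\begin{proof}
By (T3), neither the redex nor any subterm containing it is canonical. So it suffices to compare the redex with its contractum. The contractum is canonical, or a proper subterm of the redex, or a type instance of a proper subterm. By (T2), a type substitution does not increase $\|\cdot\|$.
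\end{proof}

\subsection{Cycles caused by the rule schemata $(\etatop)$ and $(\SPtop{})$}

\begin{theorem}\label{thm:cycle}
The relation $\to$ is not SN, already on closed terms of $\thy$. Each one of $(\etatop)$, $(\SPtop1)$, $(\SPtop2)$ produces a cycle together with $(\beta),(\pi_1),(\pi_2)$.
\end{theorem}
\begin{proof}
Let $\tau\equiv\top\to\top$ and $\omega\equiv\lam{y^\top}{(\lam{x^\top}y)\,y}$, of type $\tau$. Then
\[
\omega\,(\omega\,*^\top)\ \to_\beta\ (\lam{x^\top}{\omega\,*^\top})\,(\omega\,*^\top)\ \to_{\etatop}\ \omega\,(\omega\,*^\top).
\]
Next let $\delta\equiv\lam{y^\top}{(\pi_2\pair y{*^\tau})\,y}$, of type $\tau$, and $a\equiv\pi_1\pair{*^\top}\delta$. Then
\[
\delta\,a\ \to_\beta\ (\pi_2\pair a{*^\tau})\,a\ \to_{\SPtop1}\ (\pi_2\pair{*^\top}\delta)\,a\ \to_{\pi_2}\ \delta\,a.
\]
The case of $(\SPtop2)$ is symmetric.
\end{proof}

\begin{remark}\rm
The proof in \cite{A18} breaks at its Lemma~3.4(2). That lemma claims that $\lam xv$ is reducible under two conditions: (a) $v[x:=u]$ is reducible for every reducible $u$; (b) if $v\equiv w\,*$ and $x\notin\FV(w)$, then $w$ is reducible. The proof is by induction on the reducts of $v$, but these need not inherit (b).

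Take $v\equiv\pi_1\pair{\omega\,*}{*}$. In every reduct of $v$, the argument of each application is a variable or $*^\top$. So the $(\beta)$-steps also decrease $\|\cdot\|$, and $v$ and $\omega\,*$ are SN. At type $\top$ this means that they are reducible. Thus (a) holds, and (b) holds vacuously. Yet $\lam{x^\top}v\to^+\omega$, and $\omega$ is not reducible because $\omega\,(\omega\,*)$ is not SN.
\end{remark}

\subsection{Essence of the restriction}

The first cycle has two ingredients. The rule $(\etatop)$ turns $(\lam x{w\,*})\,u$ into $w\,u$, so $w$ receives an argument that $(\beta)$ would have discarded. Then a $(\beta)$-step of terminal type computes with what it received. Section~\ref{sec:nogo} shows that confluence forces the first ingredient. We therefore remove the second.

\begin{definition}\rm
The relation $\to_0$ is defined as $\to$, except that $(\beta)$ is applied only if the redex $(\lam xt)\,u$ is not terminal.
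\end{definition}

The side condition concerns the redex alone, so $\to_0$ is stable under contexts. The bound variable may be terminal, and the redex may lie inside a terminal subterm. A terminal $\beta$-redex can still be rewritten by $(g)$.

Under $\to_0$, an argument delivered by $(\etatop)$ is inert. It can be copied, erased or rewritten internally, but it is never applied by a $(\beta)$-step, nor is anything obtained from it by eliminations. The relation $\to_0$ is not stable under type substitution, which the reducibility candidate method would require. We shall instead erase the types and represent inert arguments by boxes.

\section{Impossibility proof by a retraction}\label{sec:nogo}

In this section we fix either $\thy$ or $\pthy$.

\begin{definition}\rm
A \emph{presentation} is a relation $\rs$ on terms such that
\begin{enumerate}
\item $t\rs t'$ implies $C[t]\rs C[t']$ whenever both are terms; and
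\item the equivalence relation generated by $\rs$ is the equality of the theory.
\end{enumerate}
It \emph{contains $\beta$ at a type $\varphi$} if $(\lam xt)\,u\rs^*t[x:=u]$ for all $\beta$-redexes of type $\varphi$.
\end{definition}

A presentation need not be given by rule schemata, or be decidable, or be stable under substitution.

\begin{lemma}\label{lem:var}
If a presentation $\rs$ is SN, then every variable $f$ of non-terminal type is $\rs$-normal.
\end{lemma}
\begin{proof}
Suppose $f\rs s$, so that $f=s$. If $f\notin\FV(s)$, substituting a new variable $f'$ for $f$ gives $f'=s=f$. This contradicts Fact~\ref{fact:cd}, as $f$ and $f'$ are distinct $\to$-normal forms. Hence $s\equiv C[f]$, where we may assume that $C$ binds no term or type variable that is free in $s$. Then $f\rs C[f]\rs C[C[f]]\rs\cdots$, which contradicts SN.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $o$ be a non-terminal type and $\theta$ a terminal type. No presentation that contains $\beta$ at $o$ and at $\theta$ is both SN and CR.
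\end{theorem}
\begin{proof}
Assume that $\rs$ is such a presentation and is SN and CR. Put
\[
\tau\equiv(o\to\theta)\to\theta,\qquad\varphi\equiv\tau\to o.
\]
Then $\tau$ is terminal and $\varphi$ is not. For a variable $f^\varphi$ we have $\lam{x^\tau}{f\,*^\tau}=f$, and $f$ is $\rs$-normal by Lemma~\ref{lem:var}. So CR gives
\begin{equation}\label{eq:forced}
\lam{x^\tau}{f\,*^\tau}\ \rs^*\ f.
\end{equation}
For terms $w^\varphi$ and $m^o$ define, with fresh $q$ and $x$,
\[
\tin(w)\equiv\lam{q^{o\to\theta}}{q\,(w\,*^\tau)},\qquad\tout(m)\equiv\lam{x^\tau}m.
\]
These have types $\tau$ and $\varphi$. With variables $h^{\theta\to o}$ and $k^{o\to\theta}$, let
\begin{align*}
K&\equiv\lam{z^o}{k\,\bigl((\lam{e^\varphi}{\tout(z)\,\tin(e)})\ \tout(z)\bigr)}&&\text{of type }o\to\theta,\\
W&\equiv\lam{y^\tau}{h\,(y\,K)}&&\text{of type }\varphi,\\
\Omega&\equiv(\lam{f^\varphi}{W\,\tin(f)})\,W&&\text{of type }o.
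\end{align*}
For the variable $f$ we compute
\begin{align*}
W\,\tin(f)&\rs^*h\,(\tin(f)\,K)&&(\beta\text{ at }o)\\
&\rs^*h\,(K\,(f\,*^\tau))&&(\beta\text{ at }\theta)\\
&\rs^*h\,\bigl(k\,((\lam e{\tout(f\,*^\tau)\,\tin(e)})\ \tout(f\,*^\tau))\bigr)&&(\beta\text{ at }\theta)\\
&\rs^*h\,\bigl(k\,((\lam e{f\,\tin(e)})\,f)\bigr)&&\text{by \eqref{eq:forced}.}
\end{align*}
Perform these steps under the binder $\lambda f$ of $\Omega$, and then contract the outer redex, which has type $o$. This gives
\[
\Omega\ \rs^*\ h\,\bigl(k\,((\lam e{W\,\tin(e)})\,W)\bigr)\ \equiv\ h\,(k\,\Omega).
\]
Since $\Omega\not\equiv h\,(k\,\Omega)$, at least one step was made. Repeating it under $h\,(k\,[\,])$ yields an infinite reduction, a contradiction.
\end{proof}

The proof uses neither products nor polymorphism. It applies to any extension of the calculus whose equality is a congruence, is stable under term substitution, and does not identify two variables of type $\varphi$.

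\begin{corollary}\label{cor:tysub}
Suppose that a presentation $\rs$ contains $\beta$ at all non-terminal types, and that $t\rs t'$ implies $t[X:=\top]\rs^*t'[X:=\top]$. Then it is not both SN and CR.
\end{corollary}
\begin{proof}
Repeat the last proof with $\theta\equiv\top$ and with a type variable $o\not\equiv X$. Let $K'$ be $K$ with $k$ given the type $o\to X$. The two redexes of type $\top$ contracted there are the instances under $X:=\top$ of $(\lam{q^{o\to X}}{q\,(f\,*^\tau)})\,K'$ and $K'\,(f\,*^\tau)$. These have type $X$, so both contractions are available.
\end{proof}

\section{SN proof for an untyped calculus with boxes}\label{sec:box}

\begin{definition}\rm
\emph{Box terms} are the untyped terms
\[
M,N::=x\mid\lam xM\mid M\,N\mid\pair MN\mid\pi_1M\mid\pi_2M\mid\bx M.
\]
A term $\bx M$ is a \emph{box}. A subterm occurrence is \emph{exposed} if no box lies strictly above it. We write $M\rhd_NM'$ if $M'$ arises from $M$ by overwriting zero or more disjoint exposed occurrences with $\bx N$, the bound variables of $M$ being chosen outside $\FV(N)$.

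The relation $\tob$ is the closure under all contexts, boxes included, of
\begin{align*}
&(b)&(\lam xM)\,N&\tob Q&&\text{whenever }M[x:=N]\rhd_NQ,\\
&(p)&\pi_i\pair{M_1}{M_2}&\tob M_i.
\end{align*}
\end{definition}

Thus $(b)$ is ordinary $\beta$-reduction, after which boxed copies of the argument may be put at exposed positions. No rule opens a box. Exposed occurrences remain exposed under substitution. Hence
\begin{equation}\label{eq:subst}
M\tob^*M'\ \text{ and }\ N\tob^*N'\quad\Longrightarrow\quad M[x:=N]\tob^*M'[x:=N'].
\end{equation}
In this section SN refers to $\tob$ unless we say otherwise. The relation is finitely branching, so an SN term $M$ has a longest reduction. We denote its length by $\nu(M)$.

The next lemma is a relative of the observation in \cite{A18} that replacing $*^\top$ by a fresh variable preserves SN.

\begin{lemma}[Overwriting]\label{lem:over}
If $M$ and $N$ are SN and $M\rhd_NM'$, then $M'$ is SN.
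\end{lemma}
\begin{proof}
Choose all bound variables outside $\FV(N)$. We prove a more general claim. Let $M$ be SN, and let $M'$ arise from $M$ by replacing disjoint occurrences, exposed or not, with $\bx{N_1},\ldots,\bx{N_r}$, where $N\tob^*N_j$ for each $j$. Then $M'$ is SN. Call the $\bx{N_j}$ the \emph{inserted} boxes. We use lexicographic induction on $(\nu(M),\sum_j\nu(N_j))$ and show that $M''$ is SN whenever $M'\tob M''$.
\begin{enumerate}
\item The step is inside some $N_j$. Then $M$ is unchanged and the sum decreases.
\item The step is a $(p)$-step outside the inserted boxes. Its projection and its pair are not boxes, so $M$ has a $(p)$-redex at the same position. Contracting it gives $M\tob M_1$, and $M''$ arises from $M_1$ by inserting boxes.
\item The step is a $(b)$-step $(\lam x{P'})\,L'\tob Q'$ outside the inserted boxes. Again $M$ has a redex $(\lam xP)\,L$ at the same position. Since $x$ is not free in any $N_j$, the term $P'[x:=L']$ arises from $P[x:=L]$ by inserting boxes. Every exposed position of the former is therefore an exposed position of the latter. Overwrite with $\bx L$ the positions that were overwritten with $\bx{L'}$ in forming $Q'$. This gives a step $M\tob M_1$, and $M''$ arises from $M_1$ by inserting boxes.
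\end{enumerate}
In the last two cases $\nu(M_1)<\nu(M)$. So the induction hypothesis applies in all cases.
\end{proof}

The induction in the next proof is the familiar one on SN terms by head expansion; see \cite{RS}.

\begin{theorem}\label{thm:box}
If a term without boxes is SN for $(\beta),(\pi_1),(\pi_2)$, then it is SN for $\tob$.
\end{theorem}
\begin{proof}
We use lexicographic induction on the length of the longest $\beta\pi_1\pi_2$-reduction of the term $M$, and the size of $M$.

Write $M$ as a head followed by a sequence of applications and projections, the head being a variable, an abstraction or a pair. Call the immediate subterms of the head and the arguments of these applications the \emph{components}. They are SN by the induction hypothesis. A step either takes place in a component, which preserves this shape, or contracts a redex formed by the head and the first elimination. So an infinite reduction of $M$ must at some point contract such a head redex. There are two cases, in which $E,E'$ are untyped elimination contexts.
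\begin{enumerate}
\item The reduction begins
\[
M\equiv E[(\lam xP)\,N]\tob^*E'[(\lam x{P'})\,N']\tob E'[Q],
\]
with $P'[x:=N']\rhd_{N'}Q$. The term $E[P[x:=N]]$ is a $\beta$-reduct of $M$, so it is SN by the induction hypothesis. By \eqref{eq:subst} it reduces to $E'[P'[x:=N']]$, which is thus SN. The hole of $E'$ is exposed and under no binder, so $E'[P'[x:=N']]\rhd_{N'}E'[Q]$. As $N'$ is SN, Lemma~\ref{lem:over} shows that $E'[Q]$ is SN.
\item The reduction begins $M\equiv E[\pi_i\pair{P_1}{P_2}]\tob^*E'[\pi_i\pair{P_1'}{P_2'}]\tob E'[P_i']$. The term $E[P_i]$ is SN by the induction hypothesis, and it reduces to $E'[P_i']$.
\end{enumerate}
In both cases the reduction is finite.
\end{proof}

\section{SN proof by simulation}\label{sec:sim}

We work in $\pthy$. The results hold for $\thy$ too, since that fragment is closed under reduction.

\subsection{Covering typed terms by box terms}

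We relate a typed term $t$ to box terms that are, roughly, $\eta$-expansions of $|t|$. The extensionality steps of $t$ then need no counterpart in the box term. This is a form of the standard postponement of $\eta$-steps.

\begin{definition}\rm
The relation $M\succ t$ (\emph{$M$ covers $t$}) between box terms and typed terms is generated by the following rules. All typed terms shown are assumed well formed.
\begin{itemize}
\item[(C)] \emph{Congruences.} $x\succ x^\varphi$. If $M\succ t$ and $N\succ u$, then
\begin{gather*}
\lam xM\succ\lam{x^\varphi}t,\qquad M\,N\succ t\,u,\qquad\pair MN\succ\pair tu,\\
\pi_iM\succ\pi_it,\qquad M\succ\Lam Xt,\qquad M\succ t\,\psi.
\end{gather*}
\item[(S)] $M\succ*^\tau$ for every $M$ and every terminal $\tau$.
\item[(T)] If $M\succ t$ and $t$ is terminal, then $C[M]\succ t$ for every box-term context $C$ that binds no free variable of $t$.
\item[(E$_\to$)] If $x\notin\FV(t)$, and $M\succ t\,x$ or $M\succ t\,*^\tau$, then $\lam xM\succ t$.
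\item[(E$_\times$)] Let $\emptyset\ne I\subseteq\{1,2\}$. If $M_i\succ\pi_it$ for $i\in I$, and $\pi_it$ is terminal for $i\notin I$, then $\pair{M_1}{M_2}\succ t$.
\item[(E$_\Pi$)] If $X\notin\FTV(t)$ and $M\succ t\,X$, then $M\succ t$.
\end{itemize}
\end{definition}

Renaming variables bijectively preserves derivations and their size. So the variables bound or discharged by a rule may be chosen fresh. By (C) and (S), we have $|t|\succ t$.

\begin{lemma}\label{lem:cover}
Let $M\succ t$.
\begin{enumerate}
\item\label{c:type} $M\succ t[X:=\psi]$.
\item\label{c:term} If $N\succ u^\varphi$, then $M[x:=N]\succ t[x^\varphi:=u]$.
\item\label{c:sub} Suppose $t\equiv D[a]$, where $D$ binds no free term variable of $a$. Then $M\equiv C[P]$, where $P\succ a$ and $C$ binds no free variable of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is by induction on the derivation of $M\succ t$.

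\eqref{c:type} By (T2), a type substitution maps an instance of a rule to an instance of the same rule.

\eqref{c:term} The axiom $x\succ x$ becomes $N\succ u$. Every other rule is preserved, because term substitution changes neither types nor canonical terms.

\eqref{c:sub} If $D$ is empty, take $P\equiv M$. Otherwise consider the last rule. For (C), apply the induction hypothesis to the premise that contains $a$. If the rule adds a $\lambda$-binder, it is a binder of $D$, and so it does not bind a variable of $a$. For (S), the term $a$ is canonical by (T3), so $M\succ a$. Each remaining rule has a premise $M_1\succ E[t]$ with $M_1$ a subterm of $M$, and we apply the induction hypothesis to it. The binders of $M$ above $M_1$ bind no variable of $\FV(t)\supseteq\FV(a)$.
\end{proof}

The next lemma accounts for the argument delivered by $(\etatop)$.

\begin{lemma}\label{lem:leak}
Suppose that
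\begin{enumerate}
\item $N\succ u$, where $u$ has a terminal type $\tau$; and
\item $P\succ E[w\,*^\tau]$, where $E$ is an elimination context and $E[w\,*^\tau]$ is not terminal.
\end{enumerate}
Then $P\rhd_NP'$ for some $P'\succ E[w\,u]$.
\end{lemma}
\begin{proof}
By induction on the derivation of $P\succ s$, where $s\equiv E[w\,*^\tau]$. As $s$ is not terminal, the last rule is neither (S) nor (T). We have four cases.
\begin{enumerate}
\item It is (C), and $E$ is empty. Then $P\equiv P_1P_2$ with $P_1\succ w$. By (T), $\bx N\succ u$. Take $P'\equiv P_1\bx N$.
\item It is (C), and $E$ is not empty. One premise covers $E'[w\,*^\tau]$, where $E'$ is $E$ without its outermost elimination. This term is not terminal, since otherwise $s$ would be. Apply the induction hypothesis to it and use the same rule.
\item It is (E$_\to$) or (E$_\Pi$). Choose the discharged variable fresh for $N$ and $u$. The premise covers $s\,x$, $s\,*$ or $s\,X$, which is not terminal by (T1). Apply the induction hypothesis and use the same rule.
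\item It is (E$_\times$), with index set $I$. Let $I'$ be the set of $i$ such that $\pi_is$ is not terminal. Then $I'\subseteq I$, and $I'\ne\emptyset$ by (T1). Apply the induction hypothesis to the premises indexed by $I'$, and use (E$_\times$) with $I'$.
\end{enumerate}
None of these cases passes below a box, so all overwritten occurrences are exposed.
\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
Suppose that $M$ is SN for $\tob$, that $M\succ t$, and that $t\to_0t'$. Then $M\tob^*M'$ for some $M'\succ t'$. If $t\to_0t'$ is a $(\beta)$-step, we can take $M\tob^+M'$.
\end{lemma}
\begin{proof}
We use lexicographic induction on $\nu(M)$ and the size of the derivation of $M\succ t$. The box term in a premise is a subterm of $M$, possibly $M$ itself. So the induction hypothesis applies to all premises. The last rule is not (S), because canonical terms are normal.

Suppose that the last rule is (T), (E$_\to$), (E$_\times$) or (E$_\Pi$). It has at least one premise, and each premise covers a term $E[t]$. Apply the induction hypothesis to each step $E[t]\to_0E[t']$ and use the same rule. Its side conditions persist, since $t'$ has the type of $t$ and no new free variables.

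Suppose that the last rule is (C). If the redex is a proper subterm of $t$, apply the induction hypothesis to the premise containing it. Otherwise the redex is $t$, and we have six cases. In the last four, $t$ is not terminal.
\begin{enumerate}
\item The step is by $(g)$. Then $M\succ t'$ by (S).

\item The term $t$ is terminal and the step is not by $(g)$. By the definition of $\to_0$, it is not by $(\beta)$ either. So $t'$ is $a$ or $a[X:=\psi]$ for a subterm $a$ of $t$, and $t$ binds no free term variable of $a$. By Lemma~\ref{lem:cover}\eqref{c:sub} and \eqref{c:type}, we have $M\equiv C[P]$ with $P\succ t'$, where $C$ binds no free variable of $t'$. As $t'$ is terminal, $M\succ t'$ by (T).

\item The step is by $(\eta)$, $(\etatop)$, $(SP)$, $(\SPtop1)$, $(\SPtop2)$ or $(\eta^2)$. The premises of the last rule give $M\succ t'$, by (E$_\to$), (E$_\times$) or (E$_\Pi$). For $(\SPtop i)$ we take $I=\{i\}$.

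\item The step is by $(\beta)$, say $t\equiv(\lam ys)\,u$. Then $M\equiv P\,N$ with $P\succ\lam ys$ and $N\succ u$. The term $\lam ys$ has a non-terminal function type, so $P\succ\lam ys$ was derived by (C) or (E$_\to$).
\begin{enumerate}
\item If $P\equiv\lam yQ$ with $Q\succ s$, then $M\tob Q[y:=N]\succ t'$ by Lemma~\ref{lem:cover}\eqref{c:term}.
\item If $P\equiv\lam xQ$ with $Q\succ(\lam ys)\,x$, then $M\tob Q[x:=N]\succ t$ by the same lemma.
\item If $P\equiv\lam xQ$ with $Q\succ(\lam ys)\,*^\tau$, then $Q[x:=N]\succ(\lam ys)\,*^\tau$ by the same lemma. Lemma~\ref{lem:leak} gives $Q'$ with $Q[x:=N]\rhd_NQ'\succ t$. By $(b)$, $M\tob Q'$.
\end{enumerate}
In the last two subcases $t$ is covered by a one-step reduct of $M$. That reduct has smaller $\nu$, and we apply the induction hypothesis to it.

\item The step is by $(\pi_i)$, say $t\equiv\pi_i\pair{u_1}{u_2}$. Then $M\equiv\pi_iP$, and $P\succ\pair{u_1}{u_2}$ was derived by (C) or (E$_\times$). In both cases $P\equiv\pair{P_1}{P_2}$ and $M\tob P_i$. For (C) we have $P_i\succ u_i$. For (E$_\times$) we have $i\in I$, as $t$ is not terminal. Then $P_i\succ t$, and we apply the induction hypothesis to $P_i$.

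\item The step is by $(\beta^2)$, say $t\equiv(\Lam Xs)\,\psi$. The premise $M\succ\Lam Xs$ was derived by (C) or (E$_\Pi$). For (C) we have $M\succ s$, and so $M\succ t'$ by Lemma~\ref{lem:cover}\eqref{c:type}. For (E$_\Pi$) we have a smaller derivation of $M\succ(\Lam Xs)\,Y$ with $Y$ fresh. The induction hypothesis gives $M\tob^*M'\succ s[X:=Y]$. Substituting $\psi$ for $Y$ gives $M'\succ t'$, by Lemma~\ref{lem:cover}\eqref{c:type}.
\end{enumerate}
This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:sn}
Every term of $\pthy$ is SN for $\to_0$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:girard} and Theorem~\ref{thm:box}, $|t|$ is SN for $\tob$. By Lemma~\ref{lem:weight}, an infinite $\to_0$-reduction of $t$ would contain infinitely many $(\beta)$-steps. Starting from $|t|\succ t$, Lemma~\ref{lem:sim} would turn it into an infinite $\tob$-reduction of $|t|$.
\end{proof}

\begin{remark}\rm
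The proof makes no induction on types. Besides Fact~\ref{fact:girard}, it uses subject reduction, (T1)--(T3), and the disjointness of function, product and universal types. So Theorem~\ref{thm:sn} also holds for $F_\omega$ with products and $\top$, when types are identified with their normal forms. The erasures of its terms are SN by \cite{Girard72}.
\end{remark}

\subsection{Confluence and optimality}

Let $\bar t$ be obtained from $t$ by replacing each maximal terminal subterm with the canonical term of its type. This is the $(g)$-normal form of $t$, already considered in \cite{CD}. Clearly $t\to_g^*\bar t$.

\begin{lemma}\label{lem:proj}
Let $t\to t'$. If the redex is contained in a terminal subterm of $t$, possibly the redex itself, then $\bar t\equiv\overline{t'}$. Otherwise $\bar t\to_0^+\overline{t'}$.
\end{lemma}
\begin{proof}
The first claim holds because a step preserves types. In particular, $s\to_g^*s'$ implies $\bar s\equiv\overline{s'}$, and hence $s'\to_g^*\bar s$.

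For the second claim, no subterm containing the redex is terminal. So we may assume that the redex is $t$ and is not terminal.
\begin{enumerate}
\item If $t\equiv(\lam xs)\,u$, then $\bar t\equiv(\lam x{\bar s})\,\bar u\to_0\bar s[x:=\bar u]$. Since $t'\to_g^*\bar s[x:=\bar u]$, this term reduces to $\overline{t'}$ by $(g)$.
\item The case of $(\beta^2)$ is the same, using (T2).
\item For the other rules, (T1) shows that $\bar t$ is a redex with contractum $\overline{t'}$. Here $(\eta)$ becomes $(\etatop)$ if the bound variable is terminal, and $(SP)$ becomes $(\SPtop1)$ or $(\SPtop2)$ if one component is terminal.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:main}
In $\thy$ and in $\pthy$, the relation $\to_0$ is an SN and CR presentation. It contains $\beta$ at every non-terminal type, and it has the same normal forms as $\to$. Moreover, $t\to_0t'$ implies $t[x:=u]\to_0^*t'[x:=u]$.
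\end{theorem}
\begin{proof}
SN is Theorem~\ref{thm:sn}. By Lemma~\ref{lem:proj}, $t\to^*s$ implies $t\to_0^*\bar t\to_0^*\bar s$ and $s\to_0^*\bar s$. So $\to_0$ and $\to$ generate the same equivalence, which is the equality by Fact~\ref{fact:cd}.

Suppose $t\to_0t_1$ and $t\to_0t_2$. By Fact~\ref{fact:cd}, of which weak confluence is enough here, $t_1$ and $t_2$ have a common $\to$-reduct $s$. Both then reduce to $\bar s$ by $\to_0$. Newman's lemma~\cite{Newman} gives CR.

The normal forms agree because a terminal $\beta$-redex is a $(g)$-redex. The last claim holds because term substitution does not change the type of a redex.
\end{proof}

By Corollary~\ref{cor:tysub}, stability under type substitution cannot be added to these properties. Theorems~\ref{thm:nogo} and~\ref{thm:main} together give an exact criterion.

\begin{corollary}\label{cor:exact}
In either calculus, let $S$ be a set of types with at least one non-terminal member. There is an SN and CR presentation containing $\beta$ at every type of $S$ if and only if no type of $S$ is terminal.
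\end{corollary}

This criterion classifies $\beta$-steps by the type of the redex. We do not claim that every individual $\beta$-step of terminal type is harmful. We can also say where the unrestricted system diverges.

\begin{corollary}
In an infinite $\to$-reduction of $\thy$ or $\pthy$,
\begin{enumerate}
\item infinitely many steps are $(\beta)$-steps with a terminal redex; and
\item all but finitely many steps take place within terminal subterms.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) failed, a tail of the reduction would be an infinite $\to_0$-reduction. If (2) failed, Lemma~\ref{lem:proj} would give an infinite $\to_0$-reduction. Both contradict Theorem~\ref{thm:sn}.
\end{proof}

\subsection{Parametric terminal types}

In \cite[Section~4.1]{A18} it is proposed to treat $\all X{(X\to X)}$ as a further terminal type, with canonical term $\Lam X{\lam{x^X}x}$. An auxiliary rule on types $\varphi\to\varphi$ is added for the sake of confluence, and SN is left unsettled. By Theorem~\ref{thm:cycle}, that system is not SN.

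It is not CR either, for a reason familiar from the study of empty types~\cite{MMMS}. Let $z$ be a variable of type $\all YY$. The term $\Lam X{\lam{x^X}{z\,X}}$ has the new terminal type, so it is convertible with $\Lam X{\lam{x^X}x}$. Applying both to $\varphi$ and to any $t^\varphi$ shows that $z\,\varphi$ is convertible with $t$. Hence any two terms of the same type are convertible, although two distinct variables of type $X$ are distinct normal forms.

\appendix

\section{Comparison with type-directed expansions}

Mints' reduction~\cite{Mints} orients $(\eta)$ and $(SP)$ as expansions, and forbids them in certain positions. It contains all $\beta$-steps and is SN and CR~\cite{A93,DK,JG}. Di Cosmo and Kesner~\cite{DK} obtain SN by simulating expansions in a calculus without them. Section~\ref{sec:sim} follows a similar plan for contractions, with the boxes as the new ingredient.

Four ways of orienting $\thy$ now compare as follows. In the first row, the axioms are simply read from left to right.
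\begin{center}
\begin{tabular}{lcccc}
&stable under contexts&all $\beta$-steps&SN&CR\\\hline
naive orientation&yes&yes&yes&no\\
Mints&no&yes&yes&yes\\
Curien--Di Cosmo&yes&yes&no&yes\\
$\to_0$&yes&no&yes&yes
\end{tabular}
\end{center}
By Theorem~\ref{thm:nogo}, no relation generating the theory has all four properties. In particular, the dependence of expansions on their context cannot be removed while the other three properties are kept.

\end{document}
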